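\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amscd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\Hom{{\rm Hom}}
\def\Pic{{\rm Pic}}
\def\Gal{{\rm Gal}}
\def\Cl{{\rm Cl}}
\def\cof{{\rm cof}}
\def\Knew{K^{\rm new}}

\title[Class groups from $\F_1$]{Class groups from $\F_1$: the $K$-theory of the
integral Bost--Connes algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the homotopy $K$-theory of the integral Bost--Connes algebra of
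Connes, Consani and Marcolli, up to the extensions in an explicit filtration. The
graded pieces coincide with those of the $K$-theory of the ring of all cyclotomic
integers, compatibly with the Galois action. Rationally the two theories are
isomorphic, and their characters count the trivial zeros of the Dirichlet
$L$-functions. Integrally, the group in degree zero contains, for every odd prime
$p$, a module on whose dual the symmetries of the system have as spectrum the
zeros of the $p$-adic zeta function. This module disappears when the scalars are
extended to $\Q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The interest of the ``field with one element'' lies in the hope of treating the
zeros of the zeta function as eigenvalues on a cohomology group, as one does for
a curve over a finite field. Over the complex numbers the Bost--Connes system
\cite{BC} leads to such a spectral realization \cite{Co,CCM0}, by analytic means.
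In \cite{CCM}, Connes, Consani and Marcolli derived the system from the tower of
extensions $\F_{1^n}$ of $\F_1$, and they constructed a model $\cA_\Z$ of its
algebra over the integers. This leaves a natural question. Does the integral
model carry arithmetic information that the rational one does not, and does it
see any zeros?

On the analytic side, the $K$-theory of the Bost--Connes $C^*$-algebras has been
studied by Takeishi and by Kubota and Takeishi \cite{Ta,KT}. The work closest to
ours on the arithmetic side is \cite{CC}, where the integral model is represented
on Witt vectors and the $p$-adic $L$-functions appear as \emph{values} of
$p$-adic KMS functionals. Further $p$-adic aspects of geometry over $\F_1$ are
developed in \cite{CC2}. To our knowledge the $K$-theory of $\cA_\Z$ has not been
computed. The usual methods for crossed products do not apply to it directly,
since the generators attached to the primes are no longer isometries and the
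coefficient ring $\Z[\Q/\Z]$ is singular at every prime.

We work with Weibel's homotopy $K$-theory $KH$. The group $\hat\Z^*$ acts on
$\cA_\Z$ by the symmetries of the system, and on the ring $\Z[\mu_\infty]$ of
cyclotomic integers by Galois automorphisms. Our main result is the following.

\begin{thm}\label{main}
\begin{enumerate}
\item[(a)] The spectra $KH(\cA_\Z)$ and $K(\Z[\mu_\infty])$ have exhaustive
filtrations, indexed by the number of primes involved, whose graded pieces are
$\hat\Z^*$-equivariantly equivalent.
\item[(b)] For every $n$ there is an isomorphism of $\hat\Z^*$-modules
\[
KH_n(\cA_\Z)\otimes\Q\simeq K_n(\Z[\mu_\infty])\otimes\Q .
\]
For $k\geq1$, a primitive Dirichlet character $\chi$ occurs in
$KH_{2k-1}(\cA_\Z)\otimes\C$ with multiplicity ${\rm ord}_{s=1-k}L(\chi,s)$.
\item[(c)] Let $p$ be an odd prime, $\omega$ the Teichm\"uller character, and $i$
an odd integer with $3\leq i\leq p-2$. Then $KH_0(\cA_\Z)$ contains a canonical
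$\hat\Z^*$-stable $p$-primary subgroup $H_{p,i}$ with the following property. Let
$f_i\in\Z_p[[T]]$ be the series such that
$f_i((1+p)^s-1)=L_p(s,\omega^{1-i})$. The eigenvalues of the transpose of the
symmetry $1+p\in\Z_p^*$ on
\[
\Hom(H_{p,i},\Q_p/\Z_p)\otimes_{\Z_p}\Q_p
\]
are the numbers $1+t$, where $t$ runs through the zeros of $f_i$ in the open unit
disc, counted with multiplicity.
\item[(d)] One has $KH_0(\cA_\Z\otimes\Q)=\Z$.
\end{enumerate}
\end{thm}

Thus a single group, attached to the algebra that comes from $\F_1$, contains a
spectral realization of the zeros of the $p$-adic zeta function for all odd $p$
at once. By (d), this depends on the integral structure.

The theorem falls short of the original goal of the subject, for it says nothing
about the nontrivial complex zeros or the Riemann hypothesis. Nor does it give
new information on the $p$-adic zeros. What we prove is that $KH_0(\cA_\Z)$
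contains the class groups of the cyclotomic towers, and the passage from these to
the zeros is the theorem of Mazur and Wiles. Likewise the second statement of (b)
follows from the first by the theorems of Dirichlet and Borel.

In \S\ref{sectalg} we recall the algebra $\cA_\Z$, introduce its subalgebras with
coefficients and prove two general lemmas on $KH$.

The central step is taken in \S\ref{sectprime}. Theorem~\ref{compare} shows that
adjoining to the algebra the generators attached to a prime $p$ changes the
$K$-theory by the same cofibre as adjoining to the coefficients the $p$-power
roots of unity. The proof compares the algebra with a subalgebra of Toeplitz
type. This method goes back to Pimsner and Voiculescu \cite{PV}. It was made
algebraic by Corti\~nas and Thom \cite{CT}, and a version for generalized Weyl
algebras over $\C$ is in \cite{GV}. The feature specific to $\cA_\Z$ is that the
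two Toeplitz extensions have the same quotient only up to nilpotents. These
nilpotents come from the nilpotence in characteristic $p$ observed in
\cite[\S5]{CCM}.

In \S\ref{sectglobal} we iterate over the primes and prove (a), (b) and (d). In
\S\ref{sectzeros} we compute the $K$-theory of the $p$-part of the algebra,
construct an index map, and use it to prove (c).

\section{The integral BC-algebra and its subalgebras}\label{sectalg}

\subsection{Generators and relations}

Let $R=\Z[\Q/\Z]$, with basis $e(r)$, $r\in\Q/\Z$. For $n\geq1$ put
\[
\sigma_n(e(r))=e(nr),\qquad \tilde\rho_n(e(r))=\sum_{ns=r}e(s).
\]
The ring $\cA_\Z$ is generated by $R$ and by elements $V_n$, $F_n$, denoted
$\tilde\mu_n$, $\mu_n^*$ in \cite{CCM}. Both families are multiplicative in $n$,
the element $V_n$ commutes with $F_m$ when $(m,n)=1$, and for $x\in R$
\begin{equation}\label{rel}
V_nxF_n=\tilde\rho_n(x),\quad F_nx=\sigma_n(x)F_n,\quad
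xV_n=V_n\sigma_n(x),\quad F_nV_n=n .
\end{equation}
We use one result of \cite[\S4.4]{CCM}: the monomials $V_ae(r)F_b$ with $(a,b)=1$
form a $\Z$-basis of $\cA_\Z$.

The ring $\cA_\Z$ is graded by $\Q_+^*$, with $\deg V_n=n$ and $\deg F_n=1/n$. An
element $u\in\hat\Z^*$ acts by $e(r)\mapsto e(ur)$ and fixes $V_n$ and $F_n$. The
assignment $e(r)\mapsto1$, $F_n\mapsto1$, $V_n\mapsto n$ respects the relations
and defines an invariant homomorphism
\begin{equation}\label{aug}
\cA_\Z\to\Z .
\end{equation}

Let $S$ be a finite set of primes. We write $\cA_S$ for the span of the basis
monomials in which $a$, $b$ and the order of $r$ are products of primes of $S$.
By \eqref{rel} this is a subring, and $\cA_\Z=\bigcup_S\cA_S$. For a prime $p$ we
put
\[
R_p=\Z[\Q_p/\Z_p],\qquad \pi=V_pF_p=\sum_{pr=0}e(r),\qquad \cO_p=R_p/\pi R_p .
\]
The element $\pi$ is the $p^k$-th cyclotomic polynomial evaluated at $e(p^{-k})$.
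Hence $\cO_p=\Z[\mu_{p^\infty}]$. The ring $\cO_S=\bigotimes_{p\in S}\cO_p$ is
the ring of integers of the field generated by the roots of unity whose order is
a product of primes of $S$. In particular $\cO_\emptyset=\cA_\emptyset=\Z$.

\subsection{Coefficients}

\begin{defn}
An $S$-ring is a torsion-free unital ring $B$ with commuting automorphisms
$\alpha_\ell$, $\ell\in S$. We extend $\alpha$ multiplicatively to the group
generated by $S$. The ring $\cA_S(B)$ is $B\otimes\cA_S$ with the product in
which $B$ and $\cA_S$ are subrings and $ab=\alpha_g^{-1}(b)\,a$ for $b\in B$ and
$a\in\cA_S$ of degree $g$.
\end{defn}

The rings $\Z$ and $\Q$ are $S$-rings with trivial action. For $p\notin S$ the
rings $R_p$ and $\cO_p$ are $S$-rings with $\alpha_\ell=\sigma_\ell$. Tensor
products of $S$-rings are $S$-rings. When $\hat\Z^*$ acts on the $S$-ring $B$, as
it does in these examples, we let it act diagonally on $\cA_S(B)$.

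\subsection{Homotopy $K$-theory}

Rings are associative, and not necessarily unital unless we say so. The spectrum
$KH(Q)$ of a ring $Q$ has the following properties. The first four are in
\cite{We}, and the last is in \cite[\S7.4]{CT}.

\begin{enumerate}
\item[(K1)] An ideal $I\subset Q$ gives a fibre sequence
$KH(I)\to KH(Q)\to KH(Q/I)$.
\item[(K2)] A nilpotent ring has trivial $KH$.
\item[(K3)] $KH$ commutes with filtered colimits and finite products, and a
corner inclusion of $Q$ in the ring $M_\infty(Q)$ of finite matrices induces an
equivalence.
\item[(K4)] $KH=K$ for regular noetherian rings, and hence for their filtered
unions.
\item[(K5)] An automorphism $s$ of $Q$ gives a natural long exact sequence
\[
\cdots\to KH_n(Q)\xrightarrow{1-s_*}KH_n(Q)\to KH_n(Q\rtimes_s\Z)\to
KH_{n-1}(Q)\to\cdots
\]
\end{enumerate}

We call a ring homomorphism an \emph{equivalence} if it induces one on $KH$. We
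write $\cof(Q\to Q')$ for the cofibre of $KH(Q)\to KH(Q')$.

Fix a prime $p$. For a ring $Q$ and $1\leq N\leq\infty$, let
$W_N(Q)=\bigoplus_{0\leq a,b<N}QE_{ab}$, with the weighted matrix product
\[
(xE_{ab})(yE_{cd})=\delta_{bc}\,p^b\,xy\,E_{ad}.
\]

\begin{lem}\label{weighted}
The homomorphism $Q\to W_N(Q)$, $x\mapsto xE_{00}$, is an equivalence.
\end{lem}

\begin{proof}
By (K3) we may assume that $N$ is finite. The functor $W_N$ is exact, so by (K1)
applied to the unitalization of $Q$ we may assume that $Q$ is unital. Put
$I=W_N(Q)$ and let $\Lambda=I\oplus Q\cdot1$, where $Q\cdot 1$ acts on the
entries. This is a unital ring in which $I$ is an ideal. The element $E_{00}$ is
idempotent. The projective left module $P=\Lambda E_{00}=\bigoplus_aQE_{a0}$ has
$E_{00}\Lambda E_{00}=Q$ as ring of endomorphisms.

Each column of $I$ is isomorphic to $P$, which gives an exact sequence
\[
0\to P^N\to\Lambda\to\Lambda/I\to0 .
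\]
So $\Lambda/I$ is a perfect module, and $P$ and $\Lambda/I$ generate the category
of perfect complexes. Since $E_{00}$ kills $\Lambda/I$, we have
$R\Hom(P,\Lambda/I)=0$ and $\Lambda/I\otimes_\Lambda P=0$. The exact sequence
then gives
\[
R\Hom_\Lambda(\Lambda/I,\Lambda/I)=\Lambda/I,\qquad
\Lambda/I\otimes^L_\Lambda\Lambda/I=\Lambda/I .
\]
We obtain a semiorthogonal decomposition into the perfect complexes over $Q$ and
over $\Lambda/I$. (This is the situation of a stratifying ideal \cite{CPS}.) By
additivity, $K(Q)\to K(\Lambda)\to K(\Lambda/I)$ is a fibre sequence.

The same holds with $Q$ replaced by any polynomial ring over $Q$, so it holds for
$KH$. Comparing with (K1) for the ideal $I$ proves the lemma.
\end{proof}

For a $\Z$-graded ring $\Lambda$, let
$\hat\Lambda=\bigoplus_{i,j\in\Z}\Lambda_{i-j}E_{ij}$, with the ordinary matrix
product.

\begin{lem}\label{graded}
Let $\Lambda\to\Lambda'$ be a homomorphism of graded rings. If
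$\hat\Lambda\to\hat\Lambda'$ is an equivalence, then so is $\Lambda\to\Lambda'$.
\end{lem}

\begin{proof}
Let $s(\lambda E_{ij})=\lambda E_{i+1,j+1}$, and let $t$ implement $s$ in the
crossed product. The formula $\lambda E_{ij}t^k\mapsto\lambda E_{i,j-k}$ is a
natural isomorphism of $\hat\Lambda\rtimes_s\Z$ onto the ring of finite
$\Z\times\Z$ matrices over $\Lambda$. Now use (K5), the five lemma and (K3).
\end{proof}

\section{Adjoining one prime}\label{sectprime}

Throughout this section $p\notin S$, and $B$ is an $(S\cup\{p\})$-ring. We put
\[
C=\cA_S(B),\qquad \cA=\cA_{S\cup\{p\}}(B),\qquad F=F_p,\qquad V=V_p .
\]

\subsection{The part of degree zero}

We grade $\cA$ by the $p$-adic valuation of the degree, and let $D$ be the part
of degree zero. The monomial basis gives
\begin{equation}\label{normal}
D=\cA_S(B\otimes R_p),\qquad
\cA=\bigoplus_{a>0}V^aD\ \oplus\ \bigoplus_{b\geq0}DF^b ,
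\end{equation}
where $x\mapsto V^ax$ and $x\mapsto xF^b$ are injective on $D$. The ring $D$ is
torsion-free, and multiplication identifies it additively with $C\otimes R_p$.

Let $\sigma$ be the endomorphism of $D$ which is $\alpha_p$ on $B$, is $\sigma_p$
on the elements $e(r)$, and fixes $V_\ell$ and $F_\ell$ for $\ell\in S$. It
restricts to an automorphism $\alpha$ of $C$. For $x\in D$ we have
$\rho(x):=VxF\in D$, and
\begin{equation}\label{relD}
Fx=\sigma(x)F,\qquad xV=V\sigma(x),\qquad FV=p,\qquad \sigma\rho(x)=px .
\end{equation}
With $m=\min(b,c)$ it follows that
\begin{equation}\label{product}
(V^axF^b)(V^cyF^d)=p^m\,V^{a+c-m}\,\sigma^{c-m}(x)\,\sigma^{b-m}(y)\,F^{b+d-m}.
\end{equation}

The element $\pi=VF$ is central in $D$, because $\sigma_\ell(\pi)=\pi$ for
$\ell\neq p$. It satisfies $\pi^2=p\pi$ and $\sigma(\pi)=p$, and
\[
\bar D:=D/\pi D=\cA_S(B\otimes\cO_p).
\]

\subsection{A chain of ideals}

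Let $J_k\subset D$ be the kernel of $\sigma^k$, and let $J_\infty=\bigcup_kJ_k$.
With $z_k=e(p^{-k})-1$ we have $J_k=z_kD=Dz_k$. Moreover $D=C\oplus J_\infty$. By
\eqref{product}, the subgroups
\[
\fa_k=\sum_{a,b\geq0}V^aJ_kF^b\qquad(1\leq k\leq\infty)
\]
are two-sided ideals of $\cA$.

\begin{prop}\label{ideals}
\begin{enumerate}
\item[(a)] The map $xE_{ab}\mapsto V^axF^b$ is a ring isomorphism
$W_\infty(J_1)\to\fa_1$.
\item[(b)] For finite $k$ one has $\fa_k^{\,p^k}\subset p\cA$, and the ideal
$\fa_k/\fa_1$ is nilpotent.
\item[(c)] The group $\bigoplus_{a>0}V^aC\oplus\bigoplus_{b\geq0}CF^b$ maps
isomorphically onto $\cA/\fa_\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The map is multiplicative by \eqref{product}, since $\sigma$ kills $J_1$. By
\eqref{normal}, injectivity reduces to showing that a relation
$\sum_{b\leq n}\rho^b(x_b)=0$ with $x_b\in J_1$ forces $x_n=0$. Apply $\sigma^n$.
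The terms with $b<n$ vanish and we are left with $p^nx_n=0$.

(b) From $(1+z_k)^{p^k}=1$ we get $z_k^{p^k}\in pR_p$, hence
$J_k^{p^k}\subset pD$. Since $\sigma(J_k)\subset J_k$, formula \eqref{product}
gives
\[
\fa_k^{\,p^k}\subset\sum V^aJ_k^{p^k}F^b\subset p\cA .
\]
Next let $k\geq2$ and $x\in J_k$, and write
\[
px=x(p-\pi)+V\sigma(x)F .
\]
The first term lies in $J_1$, and $\sigma(x)\in J_{k-1}$. So
$p\fa_k\subset\fa_{k-1}$, and therefore $p^{k-1}\fa_k\subset\fa_1$. Combining the
two facts, the power of $\fa_k$ of exponent $(k-1)p^k+1$ lies in $\fa_1$.

(c) We have $\rho(J_k)\subset J_{k+1}$ by \eqref{relD}. Hence
$\fa_\infty=\bigoplus_{a>0}V^aJ_\infty\oplus\bigoplus_{b\geq0}J_\infty F^b$, and
(c) follows from \eqref{normal}.
\end{proof}

\begin{rem}{\rm
Take $S=\emptyset$ and $B=\Z$, and let $\mathbb K$ be a field of characteristic
$p$. Then $\cA\otimes\mathbb K$ is the algebra $\cC_p$ of \cite[\S5.2]{CCM}. By
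(b) the image of $\fa_\infty$ in $\cC_p$ is a union of nilpotent ideals. By (c)
the quotient is the commutative ring $\mathbb K[F,V]/(FV)$, whose Jacobson
radical is zero. So this image is the Jacobson radical of $\cC_p$.}
\end{rem}

\subsection{The Toeplitz subalgebra}

Let $\cT=\sum_{a,b\geq0}V^aCF^b$, which is a graded subring of $\cA$ by
\eqref{product}. The sum is direct. Indeed
$\rho^b(c)=\alpha^{-b}(c)\,V^bF^b$ for $c\in C$, the elements $V^bF^b$ are
linearly independent in $R_p$, and $C$ is torsion-free.

Put $\epsilon=p-\pi$. This element lies in $J_1\cap\cT$, is central in $D$, and
satisfies $\epsilon^2=p\epsilon$. Hence $\epsilon C$ is a subring of $J_1$. The
subgroup
\[
\fb=\sum_{a,b\geq0}V^a\,\epsilon C\,F^b\subset\fa_1
\]
is an ideal of $\cT$. Under Proposition~\ref{ideals}(a) it corresponds to
$W_\infty(\epsilon C)$.

\begin{prop}\label{toeplitz}
The homomorphisms $C\to\cT$ and $\cT/\fb\to\cA/\fa_1$ are equivalences.
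\end{prop}

\begin{proof}
For the first we apply Lemma~\ref{graded}, with $C$ placed in degree zero. The
ring $\hat\cT$ is the direct sum of the groups
\[
[i,k,j]=V^{i-k}\,C\,F^{j-k}\,E_{ij},\qquad k\leq\min(i,j),
\]
and $\hat C=\bigoplus_k[k,k,k]$. By \eqref{product},
\[
[i,k,j]\cdot[j,k',j']\subset[i,\min(k,k'),j'] .
\]
So the terms with all indices in an interval $[-M,M]$ form subrings
$\hat C_M\subset\hat\cT_M$. By (K3) it suffices to treat these.

Filter both rings by the ideals spanned by the terms with $k\leq\kappa$. At level
$\kappa$, the graded piece of $\hat C_M$ is $C$. By \eqref{product}, that of
$\hat\cT_M$ is $W_{M-\kappa+1}(C)$, and the map between the two is the corner
inclusion. Lemma~\ref{weighted} and (K1) show that $\hat C_M\to\hat\cT_M$ is an
equivalence.

For the second, observe that $VcF\equiv p\,\alpha^{-1}(c)$ modulo $\fb$. So
$\cT/\fb$ is spanned by the groups $V^aC$ and $CF^b$. By
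Proposition~\ref{ideals}(c), the composite
\[
\cT/\fb\to\cA/\fa_1\to\cA/\fa_\infty
\]
is then an isomorphism. Its second arrow is the colimit of the maps
$\cA/\fa_1\to\cA/\fa_k$, which have nilpotent kernels by
Proposition~\ref{ideals}(b). That arrow is thus an equivalence, and so is the
first.
\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{compare}
There is an equivalence of spectra
\[
\cof\bigl(\cA_S(B)\to\cA_{S\cup\{p\}}(B)\bigr)\simeq
\cof\bigl(\cA_S(B)\to\cA_S(B\otimes\cO_p)\bigr).
\]
It is natural in $B$, natural for inclusions of sets $S$ not containing $p$, and
equivariant for $\hat\Z^*$.
\end{thm}

\begin{proof}
We show that each arrow in the chain
\begin{multline}\label{zigzag}
\cof(C\to\cA)\longrightarrow\cof(\cT\to\cA)\longleftarrow\cof(\fb\to\fa_1)\\
\longleftarrow\cof(\epsilon C\to J_1)\longrightarrow\cof(C\to\bar D)
\end{multline}
is an equivalence. For the first two arrows this is Proposition~\ref{toeplitz},
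together with (K1). For the third it is Lemma~\ref{weighted}.

The last arrow comes from the commutative square of rings
\[
\begin{CD}
\epsilon C @>>> J_1\\
@VVV @VVV\\
C @>>> \bar D
\end{CD}
\]
in which the left map is $\epsilon c\mapsto pc$ and the right map is the
projection. The left map is an isomorphism onto the ideal $pC$. The right map is
injective, because $\pi$ kills $J_1$ and acts as $p$ on $\pi D$. Its image is the
ideal generated by $\zeta_p-1$.

By (K1) it remains to show that $C/pC\to\bar D/(\zeta_p-1)$ is an equivalence.
The residue map $\cO_p\to\F_p$ is Galois invariant, so it gives a left inverse
$\bar D/(\zeta_p-1)\to C/pC$. The kernel of this left inverse is the union of the
ideals generated by the elements $\zeta_{p^k}-1$. These are nilpotent, since the
ideal $(\zeta_{p^k}-1)\cO_p$ is Galois stable and has a power equal to
$(\zeta_p-1)\cO_p$. We conclude by (K2) and (K3).

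Every arrow in \eqref{zigzag} is induced by a strictly commutative diagram of
rings that is functorial in $B$ and $S$ and is preserved by $\hat\Z^*$. This
gives the last assertion.
\end{proof}

\section{The $K$-theory of the integral BC-algebra}\label{sectglobal}

\subsection{The filtration by primes}

Let $X$ be a functor from finite sets of primes, ordered by inclusion, to
spectra. Write $X^{\rm new}(S)$ for the total cofibre of the cube
$T\mapsto X(T)$, $T\subset S$. Equivalently, it is the cofibre of
${\rm hocolim}_{T\subsetneq S}X(T)\to X(S)$. The spectrum ${\rm colim}_SX(S)$ has
an exhaustive filtration by the homotopy colimits over the sets with $|S|\leq r$,
for $r\geq0$. Its $r$-th graded piece is $\bigoplus_{|S|=r}X^{\rm new}(S)$.

We write $\Knew(S)$ for the total cofibre of $T\mapsto K(\cO_T)$.

\begin{thm}\label{cube}
Let $B$ be an $S$-ring. The cubes $T\mapsto KH(\cA_T(B))$ and
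$T\mapsto KH(B\otimes\cO_T)$, $T\subset S$, have equivalent total cofibres. The
equivalence is natural in $B$ and equivariant for $\hat\Z^*$. In particular there
is an equivariant spectral sequence
\begin{equation}\label{ss}
\bigoplus_{|S|=r}\pi_n\Knew(S)\ \Longrightarrow\ KH_n(\cA_\Z).
\end{equation}
\end{thm}

\begin{proof}
Denote the two total cofibres by $\Phi_S(B)$ and $\Psi_S(B)$. They agree for
$S=\emptyset$. Let $S=S'\sqcup\{p\}$. Take cofibres first in the direction of
$p$, and apply Theorem~\ref{compare} to every $T\subset S'$. By its naturality in
$T$, the spectrum $\Phi_S(B)$ is the cofibre of
\[
\Phi_{S'}(B)\to\Phi_{S'}(B\otimes\cO_p).
\]
The spectrum $\Psi_S(B)$ satisfies the same recursion by definition. Induction on
$S$, using naturality in $B$, proves the first statement. The spectral sequence
is that of the filtration above, for $B=\Z$.
\end{proof}

Since $\Z[\mu_\infty]=\bigcup_S\cO_S$, this proves Theorem~\ref{main}(a).

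It also proves (d). For $B=\Q$ the rings $B\otimes\cO_T$ are fields. Their
$K$-theory spectra are connective, and all the maps of the cube are isomorphisms
on $K_0$. So for $S\neq\emptyset$ the total cofibre has no homotopy in degrees
$\leq0$. Hence $K_0(\Q)=\Z$ maps onto $KH_0(\cA_\Z\otimes\Q)$, and the map is
injective by \eqref{aug}.

\subsection{Rational $K$-theory and the trivial zeros}

We now prove Theorem~\ref{main}(b). Every finitely generated subring of $\cA_\Z$
is fixed pointwise by an open subgroup of $\hat\Z^*$. By (K3), every element of
$KH_n(\cA_\Z)$ therefore has an open stabilizer. It follows that
$KH_n(\cA_\Z)\otimes\Q$ is a semisimple module, determined by the multiplicities
of the characters of finite order of $\hat\Z^*$.

For a Galois extension $L/L_0$ of number fields, the rational $K$-groups of the
ring of integers of $L_0$ are the Galois invariants in those of $L$. Thus
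$K_n(\cO_T)\otimes\C$ is the sum of the $\chi$-components of
$K_n(\Z[\mu_\infty])\otimes\C$ for the characters $\chi$ whose conductor has all
its prime factors in $T$.

Fix $\chi$, and let $S_\chi$ be the set of prime factors of its conductor. The
$\chi$-component of the cube $T\mapsto K_n(\cO_T)\otimes\C$ is constant on the
sets $T\supset S_\chi$ and zero on the others. So the $\chi$-component of
$\pi_n\Knew(S)\otimes\C$ vanishes for $S\neq S_\chi$. For $S=S_\chi$ it is the
$\chi$-component of $K_n(\Z[\mu_\infty])\otimes\C$. The $\chi$-component of
\eqref{ss} is therefore concentrated in one value of $r$. This gives the
isomorphism in (b).

By the theorems of Dirichlet for $k=1$ and of Borel \cite{Bo} for $k\geq2$, the
character $\chi$ occurs once in $K_{2k-1}(\Z[\mu_\infty])\otimes\C$ if
$\chi(-1)=(-1)^{k-1}$ and $(\chi,k)\neq(1,1)$. In all other cases it does not
occur. By the functional equation, this multiplicity is the order of vanishing of
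$L(\chi,s)$ at $s=1-k$.

\section{Class groups and the zeros of the $p$-adic zeta function}
\label{sectzeros}

\subsection{The $p$-part}

The ring $\cA_{\{p\}}$ is the integral form of the $p$-part $\cC_p$. Its
$K$-theory can be given without any extension problem.

\begin{thm}\label{ppart}
There is an equivariant equivalence
\[
KH(\cA_{\{p\}})\simeq K(\Z)\oplus\cof(\Z\to\Z[\mu_{p^\infty}]).
\]
In particular
\[
KH_0(\cA_{\{p\}})=\Z\oplus\Pic(\cO_p),\qquad
\Pic(\cO_p)=\varinjlim_n\Cl(\Q(\zeta_{p^n})).
\]
The natural map $K_0(\cA_{\{p\}})\to KH_0(\cA_{\{p\}})$ is surjective.
\end{thm}

\begin{proof}
Apply Theorem~\ref{compare} with $S=\emptyset$ and $B=\Z$. The inclusion of $\Z$
is split by \eqref{aug}, which gives the equivalence. The formula for $KH_0$
follows from $K_0(\cO_p)=\Z\oplus\Pic(\cO_p)$.

For the last assertion, the ring $\cO_p/(\zeta_p-1)$ is local. By excision for
$K_0$, the image of $K_0(J_1)$ in $K_0(\cO_p)$ is therefore $\Pic(\cO_p)$. By
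\eqref{zigzag}, this map agrees with the composite
\[
K_0(J_1)\to K_0(\cA_{\{p\}})\to KH_0(\cA_{\{p\}})\to\Pic(\cO_p).
\]
The summand $\Z$ is generated by the class of the free module.
\end{proof}

\subsection{An index map}

We have to show that these classes survive when the other primes are adjoined.
For this we return to the notation of \S\ref{sectprime}. We use a
quasi-homomorphism in the sense of Cuntz \cite{Cu}, built from an integral form
of the ground state representations of \cite{BC}.

\begin{prop}\label{index}
There is a homomorphism
\[
KH_n(\cA_{S\cup\{p\}}(B))\to KH_n(\cA_S(B\otimes\cO_p))
\]
whose composite with the map from $KH_n(\cA_S(B))$ is induced by the inclusion
$B\subset B\otimes\cO_p$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the ring of matrices over $\bar D$, indexed by the integers
$a\geq0$, with finitely many nonzero entries in each row and each column. The
ring $M_\infty(\bar D)$ is an ideal of $\Lambda$. Writing $\bar x$ for the class
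of $x\in D$, put
\[
\phi(x)=\sum_{a\geq0}\overline{\sigma^a(x)}\,E_{aa},\qquad
\phi(V)=\sum_{a\geq0}E_{a+1,a},\qquad
\phi(F)=p\sum_{a\geq0}E_{a,a+1}.
\]
By \eqref{normal}, the ring $\cA$ is generated by $D$, $F$ and $V$ subject to the
first three relations of \eqref{relD} and to $VxF=\rho(x)$. The matrices above
satisfy these relations. For the last one, use $\sigma\rho=p$ in the entries with
$a\geq1$, and $\rho(D)\subset\pi D$ in the entry with $a=0$. So
$\phi:\cA\to\Lambda$ is a homomorphism.

Extend $\alpha$ to the automorphism of $\bar D$ that is the identity on $\cO_p$.
Let $\phi'$ be obtained from $\phi$ by applying $\alpha$ to the entries and
replacing each $E_{ab}$ by $E_{a+1,b+1}$. This is again a homomorphism. The
differences $\phi(V)-\phi'(V)$ and $\phi(F)-\phi'(F)$ have one nonzero entry. For
$y\in R_p$ the difference $\phi(y)-\phi'(y)$ is a finite matrix, since
$\sigma^a(y)$ is eventually constant. Finally
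\begin{equation}\label{orth}
\phi(c)=\bar c\,E_{00}+\phi'(c)\qquad\forall\,c\in C .
\end{equation}
Hence $\phi$ and $\phi'$ agree modulo $M_\infty(\bar D)$.

Consider the ring
\[
P=\{(x,\lambda)\in\cA\times\Lambda\ |\ \lambda-\phi'(x)\in M_\infty(\bar D)\}.
\]
It is an extension of $\cA$ by $M_\infty(\bar D)$, with two sections
$s=({\rm id},\phi)$ and $s'=({\rm id},\phi')$. By (K1) and (K3), the difference
$s_*-s'_*$ is a map from $KH_n(\cA)$ to
$KH_n(M_\infty(\bar D))=KH_n(\bar D)$.

By \eqref{orth}, the restriction of $s$ to $C$ is the sum of two orthogonal
homomorphisms, namely $s'$ and $c\mapsto(0,\bar cE_{00})$. Since $KH$ preserves
finite products, $s_*-s'_*$ restricts on $KH_n(C)$ to the map induced by
$C\to\bar D$.
\end{proof}

\subsection{The spectral realization}

Let $p$ be odd, and let $\Delta\subset\Z_p^*$ be the subgroup of order $p-1$. For
$i$ odd with $3\leq i\leq p-2$, let $H_{p,i}$ be the $\omega^i$-eigenspace of
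$\Delta$ in the $p$-primary part of $\Pic(\cO_p)$. By Theorem~\ref{ppart}, it is
also the $\omega^i$-eigenspace in the $p$-primary torsion of
$KH_0(\cA_{\{p\}})$.

\begin{thm}\label{inject}
The inclusion $\cA_{\{p\}}\subset\cA_\Z$ induces an equivariant injection
$H_{p,i}\to KH_0(\cA_\Z)$.
\end{thm}

\begin{proof}
Suppose that $h\in H_{p,i}$ maps to zero. By (K3), it maps to zero in
$KH_0(\cA_S)$ for some finite set $S=T\sqcup\{p\}$. Apply
Proposition~\ref{index} successively to the primes of $T$. We find that $h$ is
killed by the map
\[
KH_0(\cA_{\{p\}})\to KH_0(\cA_{\{p\}}(\cO_T))
\]
induced by $\Z\subset\cO_T$. Theorem~\ref{compare} is natural in the
coefficients, so $h$ has image zero in
\[
\pi_0\,\cof(\cO_T\to\cO_S)=\Pic(\cO_S)/{\rm Im}\,\Pic(\cO_T).
\]
The image of $h$ in $\Pic(\cO_S)$ thus comes from $\Pic(\cO_T)$, and so it is
fixed by $\Delta$. It is also $p$-primary and lies in the eigenspace of the
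nontrivial character $\omega^i$. Hence it is zero.

The rest is the classical argument on capitulation. Choose
$L_0=\Q(\zeta_{p^n})$ and $L=L_0(\zeta_m)$, with $m$ prime to $p$, such that $h$
is represented by a class $h_0$ in the $\omega^i$-eigenspace of
$\Cl(L_0)\otimes\Z_p$ which becomes trivial in $\Cl(L)$. Let $G=\Gal(L/L_0)$, and
let $U$ be the group of units of $L$. The kernel of $\Cl(L_0)\to\Cl(L)$ embeds in
$H^1(G,U)$, equivariantly for $\Gal(L/\Q)$. The embedding sends an ideal which
becomes $(\beta)$ to the cocycle $g\mapsto g\beta/\beta$.

Complex conjugation acts on $h_0$ by $-1$, since $i$ is odd. Its
$(-1)$-eigenspace in $U\otimes\Z_p$ is $\mu_{p^n}$. So the image of $h_0$ lies in
\[
H^1(G,\mu_{p^n})=\Hom(G,\mu_{p^n}).
\]
As $\Gal(L/\Q)$ is abelian, $\Delta$ acts on this group through $\omega$. Since
$\omega^i\neq\omega$, we get $h_0=0$.
\end{proof}

To complete the proof of Theorem~\ref{main}(c) we quote two results. Let $X_i$ be
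the inverse limit, under the norm maps, of the $\omega^i$-eigenspaces of
$\Cl(\Q(\zeta_{p^n}))\otimes\Z_p$. It is a finitely generated torsion module over
$\Z_p[[T]]$, where $1+T$ acts as $1+p\in\Z_p^*$.
\begin{itemize}
\item By Iwasawa's theory of adjoints (\cite{Iw}, \cite[\S15.5]{Wa}), the module
$\Hom(H_{p,i},\Q_p/\Z_p)$, on which $1+T$ acts as the transpose of $1+p$, is
pseudo-isomorphic to $X_i$.
\item By the theorem of Mazur and Wiles (\cite{MW}, \cite[\S13.6]{Wa}), the
characteristic ideal of $X_i$ is generated by $f_i$.
\end{itemize}
The characteristic polynomial of $T$ on
$\Hom(H_{p,i},\Q_p/\Z_p)\otimes_{\Z_p}\Q_p$ is therefore the distinguished
polynomial of $f_i$. Together with Theorem~\ref{inject}, this is statement (c).

\begin{rem}{\rm
The remaining branch $L_p(s,1)$ of the $p$-adic zeta function has a pole and no
zeros, so the groups $H_{p,i}$ account for all the zeros. By the last assertion
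of Theorem~\ref{ppart}, their elements are classes of virtual finitely generated
projective $\cA_\Z$-modules. The same modules thus occur as subquotients of the
ordinary Grothendieck group $K_0(\cA_\Z)$.}
\end{rem}

\end{document}
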